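\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\per}{\operatorname{\mathsf{per}}}
\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\nxt}{\operatorname{\mathsf{next}}}
\newcommand{\Ex}{\operatorname*{\mathbf{E}}}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\tO}{\widetilde O}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}

\title{A Simple Construction of Quantum String Synchronizing Sets,\\ with an Application to Longest Common Substring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

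\begin{abstract}
A \emph{string synchronizing set} is a sample of the positions of a string in which each position is chosen according to its length-$2\tau$ context. Jin and Nogler (SODA 2023) constructed such a set with $\tau^{o(1)}$ expected elements per length-$\tau$ interval, which a quantum algorithm can report in $\tO(\tau^{1/2+o(1)})$ time each. Their proof uses a multi-scale hash function and a recursive algorithm for minimizing it.

We give a simpler proof that works at one scale and has no recursion. It also gives better bounds, which answers a question of Jin and Nogler:
\begin{itemize}
\item There is a $\tau$-synchronizing set with $O(\log^2 (2\tau))$ expected elements per length-$\tau$ interval, each reported in $\tO(\sqrt\tau)$ quantum time.
\item Consequently, \emph{Longest Common Substring with threshold $d$} can be solved in $\tO(n^{2/3}/d^{1/6})$ quantum time, which is optimal up to polylogarithmic factors.
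\end{itemize}
The construction is an elimination process in the style of Vishkin. A random radius and a random order make each of its choices insensitive to shifts, as in the metric partitions of C\u{a}linescu, Karloff, and Rabani.
\end{abstract}

\section{Introduction}

Many string algorithms save time by working with a few sampled positions, chosen so that equal substrings are sampled in the same way. The \emph{string synchronizing sets} of Kempa and Kociumaka \cite{KK19} are a standard tool for this purpose. Membership of a position in a $\tau$-synchronizing set depends only on the next $2\tau$ characters, and the set meets every length-$\tau$ interval outside the highly periodic parts of the string. Optimal classical constructions are known \cite{KK19,EK26}. A sublinear quantum algorithm needs more: it must locate a sampled position without reading most of the context that defines it.

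\paragraph*{Quantum string synchronizing sets}
Akmal and Jin \cite{AJ22} used synchronizing sets in a quantum algorithm, but spent $\tO(\tau)$ time on each element.\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in the input length $n$.} The main theorem of Jin and Nogler \cite{JN23} reduces this to $\tO(\tau^{1/2+o(1)})$, for a set with $\tau^{o(1)}$ expected elements in each length-$\tau$ interval. They asked whether both $\tau^{o(1)}$ factors can be made polylogarithmic. To our knowledge, theirs is the only previous proof of the theorem. We give a shorter one, which also answers their question.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
For every string $T[1\dd n]$ and $1\le\tau\le n/2$, there is a randomized $\tau$-synchronizing set with $O(\log^2(2\tau))$ expected elements in each length-$\tau$ interval. These elements can be reported in $\tO(\sqrt\tau)$ quantum time each.
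\end{theorem}

\paragraph*{Longest Common Substring}
The problem \emph{LCS with threshold $d$} is to decide whether some string of length $d$ occurs in both of two given strings of length $n$. Le Gall and Seddighin \cite{LS22} gave an $\tO(n^{5/6})$-time quantum algorithm, and Akmal and Jin \cite{AJ22} reached $\tO(n^{2/3})$ with a quantum walk over a set of anchor positions. Jin and Nogler \cite{JN23} ran the same walk on their synchronizing set to obtain $\tO(n^{2/3}/d^{1/6-o(1)})$. They also showed that $\Omega(n^{2/3}/d^{1/6})$ queries are necessary over alphabets of size $\Omega(n/d)$. With our set, the walk meets this lower bound up to polylogarithmic factors.

\begin{theorem}[LCS with threshold $d$]\label{thm:lcs}
For $1\le d\le n$, LCS with threshold $d$ has a bounded-error quantum algorithm with query and time complexity $\tO(n^{2/3}/d^{1/6})$.
\end{theorem}

\subsection{Technical Overview}

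\paragraph*{The previous proof}
Following \cite{KK19}, Jin and Nogler select the local minimizers of a hash function on length-$\tau$ substrings. One hash value costs $\tO(\sqrt\tau)$ time, so direct minimum finding over $\tau$ positions gives no speed-up. They therefore combine deterministic samples and periodicity data from $\Theta(\sqrt{\log\tau})$ scales into one hash value. They bound the number of minimizers by a weighted count in a trie, and find them by a recursive tournament whose ties are arithmetic progressions.

\paragraph*{Our proof}
We do not hash substrings, and we need none of this machinery. Suppose for now that $T$ has no highly periodic part. Around a \emph{center} $c$, we eliminate positions using $O(\log\tau)$ tests of the form ``$T[q+j]=a$'', called \emph{checkpoints}. Each checkpoint comes from a mismatch between two surviving positions, and it eliminates any fixed position with constant probability. This is the elimination behind Vishkin's deterministic sampling \cite{Vis91}, with the random choice of character used by Ramesh and Vinay \cite{RV03}. Whether a position has survived can be tested in $\tO(1)$ time, which is why there is no recursion.

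The new point is to make the centers $c$ and $c+1$ choose the same checkpoints almost always. We attach the possible choices to positions as \emph{labels}, and the center takes the least label, in a random order, within a random radius. This is the partitioning rule of C\u{a}linescu, Karloff, and Rabani \cite{CKR04}. Its usual harmonic-sum analysis \cite{CKR04,FRT04} shows that adjacent centers disagree with probability $O(\log\tau/\tau)$ per choice. We sample a center if it disagrees with its neighbor or survives its own checkpoints.

To make the choices cheap, we split each into two: first the distance $g$ between two survivors, and then a mismatch for that fixed $g$. In both steps, the label of a position is determined by the next element of an easily tested set. The least such label can be found in $\tO(\sqrt\tau)$ time by searching over dyadic intervals.

\subsection{Paper Organization}
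Section~\ref{sec:prelim} lists the standard tools that we use. Section~\ref{sec:sync} proves the main theorem, and Section~\ref{sec:lcs} deduces Theorem~\ref{thm:lcs}. Section~\ref{sec:open} states two open questions. No result of \cite{JN23} is used in the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and Basic Properties of Strings}
We write $[i\dd j]$, $[i\dd j)$, and so on for intervals of integers, and $T[i\dd j]$, $T[i\dd j)$ for the corresponding substrings. The alphabet is $\Sigma=[1\dd n^{O(1)}]$. An integer $p\ge1$ is a \emph{period} of $V$ if $V[x]=V[x+p]$ whenever both sides are defined, and $\per(V)$ is the least period.

\begin{lemma}\label{lem:fw}
If $U$ is a substring of $V$ and $|U|\ge2\per(V)$, then $\per(U)=\per(V)$.
\end{lemma}
\begin{proof}
Both numbers are periods of $U$, and their sum is at most $|U|$. By the theorem of Fine and Wilf \cite{FW65}, their gcd is a period of $U$, so $\per(U)$ divides $\per(V)$. Since $U$ contains a full period of $V$, it follows that $\per(U)$ is a period of $V$.
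\end{proof}

\subsection{Computational Model and Basic Quantum Primitives}
The model is that of \cite{AJ22,JN23}. Characters are queried in superposition, and time counts queries, elementary gates, and accesses to quantum random access memory. We use two primitives.

\paragraph*{Minimum finding \cite{DH96}}
The least of $m$ values, each computable in time $t$ and comparable in time $\tO(1)$, can be found in $\tO(t\sqrt m)$ time. In particular, the same bound holds for finding the first or last of $m$ positions that passes a test of cost $t$.

\paragraph*{Period finding \cite{RV03}, \cite[Section 4.3.1]{WY24}}
In $\tO(\sqrt{|V|})$ time one can decide whether $\per(V)\le|V|/2$ and, if so, compute $\per(V)$.

\medskip
All our subroutines have uniquely specified outputs. Repeating each $O(\log n)$ times reduces its error to any desired inverse polynomial, so we treat them as exact.

\subsection{Pseudorandomness}
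A uniformly random order would serve our analysis. We use the following substitute to keep the seed short.

\begin{lemma}[Min-wise orders, from \cite{Ind01}]\label{lem:order}
For $u=n^{O(1)}$, there is a random total order on $[1\dd u]$, specified by $O(\log n)$ random bits and allowing comparisons in $\tO(1)$ time, such that for all $x\in X\subseteq[1\dd u]$,
\[\Pr[\,x\text{ is the least element of }X\,]\le\frac{4}{3|X|}.\]
\end{lemma}
\begin{proof}
By \cite{Ind01}, there is a constant $C\ge2$ with the following property. If $h\colon[1\dd N]\to[1\dd N]$ is $C$-wise independent and $|X|\le N/C$, then $x$ is the unique minimizer of $h$ on $X$ with probability at most $7/(6|X|)$. Let $N$ be the least power of two above $6Cu^2$, let $h$ be a random polynomial of degree less than $C$ over the field of size $N$, and order elements lexicographically by $(h(x),x)$. A tie with $x$ inside $X$ has probability at most $|X|/N\le1/(6|X|)$.
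\end{proof}

\section{String Synchronizing Sets with Quantum Speedup}\label{sec:sync}

\begin{definition}[String synchronizing set \cite{KK19}]
Let $T\in\Sigma^n$ and $1\le\tau\le n/2$. A \emph{$\tau$-synchronizing set} of $T$ is a set $\sA\subseteq[1\dd n-2\tau+1]$ with two properties.
\begin{itemize}
\item \textbf{Consistency:} Positions $i,j$ with $T[i\dd i+2\tau)=T[j\dd j+2\tau)$ are both in $\sA$ or both outside it.
\item \textbf{Density:} For each $i\in[1\dd n-3\tau+2]$, the interval $[i\dd i+\tau)$ is disjoint from $\sA$ exactly when $\per(T[i\dd i+3\tau-2])\le\tau/3$.
\end{itemize}
\end{definition}

\begin{theorem}[Main theorem]\label{thm:main}
Let $T\in\Sigma^n$ and $1\le\tau\le n/2$. A uniformly random seed $\sigma$ of $O(\log^2n)$ bits defines a set $\sA$ for which the following hold.
\begin{itemize}
\item \textbf{Correctness:} For every $\sigma$, the set $\sA$ is a $\tau$-synchronizing set of $T$.
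\item \textbf{Sparsity:} $\Ex_\sigma|\sA\cap[i\dd i+\tau)|=O(\log^2(2\tau))$ for all $i\in[1\dd n-3\tau+2]$.
\item \textbf{Efficient computability:} Given any $\sigma$ and any such $i$, a quantum algorithm that queries only $T[i\dd i+3\tau-2]$ lists $\sA\cap[i\dd i+\tau)$ in increasing order, with high probability. It takes $\tO(\sqrt\tau)$ time to produce each next element or to report that none is left.
\end{itemize}
\end{theorem}

Thus $\mathsf{cnt}$ elements are listed in $\tO((\mathsf{cnt}+1)\sqrt\tau)$ time. The theorem of \cite{JN23} has sparsity $\tau^{o(1)}$ and an extra factor $\tau^{o(1)}$ in the time, and its algorithm is guaranteed to work only for most seeds.

\subsection{Highly Periodic Positions}
Our treatment of periodicity is the standard one, going back to \cite{KK19}: we set the highly periodic positions aside and sample their boundaries. Let
\begin{align*}
\sQ&=\{x\in[1\dd n-\tau+1]:\per(T[x\dd x+\tau))\le\tau/3\},\\
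\sB&=\{x\in[1\dd n-\tau]:\text{exactly one of }x,\,x+1\text{ is in }\sQ\}.
\end{align*}

\begin{lemma}\label{lem:Q}
Let $I=[x\dd y]\subseteq[1\dd n-\tau+1]$.
\begin{enumerate}
\item[(a)] $I\subseteq\sQ$ if and only if $\per(T[x\dd y+\tau))\le\tau/3$.
\item[(b)] If $|I|=O(\tau)$, then $\sQ\cap I$ is a union of $O(1)$ intervals, which can be computed from $T[x\dd y+\tau)$ in $\tO(\sqrt\tau)$ quantum time.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\lfloor\tau/3\rfloor$. If $t=0$, then $\sQ$ is empty and both claims are trivial. Otherwise, take an interval $K\subseteq I$ of at most $t+1$ positions. For all $z\in K$, the substring $T[z\dd z+\tau)$ contains $U=T[\max K\dd\max K+2t)$. If $z\in\sQ$, its least period is $\per(U)$ by Lemma~\ref{lem:fw}.

In particular, the substrings at two adjacent elements of $\sQ$ have the same least period. They overlap in $\tau-1\ge t$ characters, so this period extends along any interval contained in $\sQ$. This proves the forward direction of (a), and the converse is immediate.

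Moreover, $z\in K$ belongs to $\sQ$ exactly when $\per(U)\le t$ and $T[z\dd z+\tau)$ lies within the maximal extension of $U$ with period $\per(U)$. So $\sQ\cap K$ is an interval, possibly empty. We find it by one period computation and a search for the nearest mismatch on each side of $U$, inside $T[x\dd y+\tau)$. Covering $I$ by $O(1)$ intervals $K$ proves (b).
\end{proof}

\subsection{Construction of the Set}
Assume $\tau\ge8$; smaller values are treated at the end of the section. Let $\Delta$ be the largest power of two that is at most $\tau/8$, and let $L=\lceil2\log_2\tau\rceil$. A \emph{label} is an integer in $[1\dd\Delta]$ or a pair in $[0\dd\tau)\times\Sigma$. For each $k\in[1\dd2L]$, the seed specifies
\begin{itemize}
\item an order $\prec_k$ on the labels, drawn as in Lemma~\ref{lem:order}, and
\item a radius $r_k$, uniform in $[\Delta\dd2\Delta)$ for odd $k$ and in $[2\Delta\dd3\Delta)$ for even $k$.
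\end{itemize}
All these choices are independent. The symbol $\bot$ means ``no label'' and is larger than every label in every order.

\begin{definition}[Elimination at a center $c$]\label{def:elim}
Start with the set of \emph{survivors} $\sS=[1\dd n-\tau+1]\setminus\sQ$. In step $k=1,\dots,2L$, positions carry labels as specified below. The \emph{outcome} $\lambda_k(c)$ is the $\prec_k$-least label carried by a position in the \emph{window} $[c-r_k\dd c+r_k]$, or $\bot$ if there is none.
\begin{itemize}
\item \textbf{Gap step ($k$ odd).} If $p<q$ are consecutive elements of $\sS$ and $q-p\le\Delta$, then $p$ carries the label $q-p$.
\item \textbf{Checkpoint step ($k$ even).} Let $g=\lambda_{k-1}(c)$. If $g=\bot$, there are no labels. Otherwise, each $p$ with $p,p+g\in\sS$ carries the two labels
\[(j,T[p+j])\quad\text{and}\quad(j,T[p+g+j]),\]
where $j\ge0$ is least such that $T[p+j]\ne T[p+g+j]$. If the outcome is a pair $(j,a)$, delete from $\sS$ every $q$ with $T[q+j]\ne a$.
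\end{itemize}
The \emph{trace} of $c$ is $\tr(c)=(\lambda_1(c),\dots,\lambda_{2L}(c))$, and $\sS(c)$ is the final set of survivors.
\end{definition}

In a checkpoint step, the offset $j$ exists and satisfies $j+g<\tau$, because $p\notin\sQ$ and $g\le\tau/3$. Two facts follow directly from the definition.
\begin{enumerate}
\item[(F1)] The labels in step $k$ depend on $c$ only through the earlier outcomes. Likewise, $\sS(c)$ depends on $c$ only through $\tr(c)$.
\item[(F2)] To determine $\tr(c)$ and whether $c\in\sS(c)$, it suffices to know the seed and the sequence of substrings $T[p\dd p+\tau)$ with $|p-c|<4\Delta$.
\end{enumerate}

Call a center $c$ \emph{marked} if $\tr(c)\ne\tr(c+1)$ or $c\in\sS(c)$. Our set is
\begin{equation}\label{eq:A}
\sA=\{i\in[1\dd n-2\tau+1]:\ i\in\sB,\ \text{ or }\ i+\tau-1\in\sB,\ \text{ or }\ i+4\Delta\text{ is marked}\}.
\end{equation}
For the rest of this section, fix $i\in[1\dd n-3\tau+2]$ and write
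\[I=[i\dd i+2\tau),\qquad J=[i+4\Delta\dd i+4\Delta+\tau).\]
The centers in $J$ correspond to the positions in $[i\dd i+\tau)$. Since $8\Delta\le\tau$, for $c\in J$ all positions at distance less than $4\Delta$ from $c$ or $c+1$ lie in $I$.

\begin{lemma}[Correctness]\label{lem:correct}
For every seed, $\sA$ is a $\tau$-synchronizing set of $T$.
\end{lemma}
\begin{proof}
By (F2) and $8\Delta\le\tau$, each condition in \eqref{eq:A} for a position $x$ depends only on $T[x\dd x+2\tau)$. This gives consistency. For density, by Lemma~\ref{lem:Q}(a) we must show that $\sA\cap[i\dd i+\tau)$ is empty exactly when $I\subseteq\sQ$.
\begin{itemize}
\item Suppose $I\subseteq\sQ$. Then $\sB\cap[i\dd i+2\tau-2]$ is empty. Also, $I$ contains no survivors, so all outcomes at $c$ and $c+1$ are $\bot$ for $c\in J$, and no center in $J$ is marked.
\item Suppose $I$ meets both $\sQ$ and its complement. Then some $x\in[i\dd i+2\tau-2]$ is in $\sB$, and one of $x$ and $x-\tau+1$ lies in $\sA\cap[i\dd i+\tau)$.
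\item Suppose $I\cap\sQ=\emptyset$. If two centers in $J$ have different traces, some center in $J$ is marked. Otherwise, consider the elimination at $c=i+8\Delta\in J$. At all times there is a survivor at distance less than $4\Delta$ from $c$. Indeed, $c$ is initially a survivor, and a checkpoint carried by $p$ keeps one of $p$ and $p+g$. So some $q\in J$ belongs to $\sS(c)$. By (F1) we have $\sS(c)=\sS(q)$, and hence $q$ is marked.\qedhere
\end{itemize}
\end{proof}

\subsection{Analysis of Sparsity}
We treat the two reasons for marking a center separately. The first lemma is the argument of \cite{CKR04,FRT04}.

\begin{lemma}[Traces rarely change]\label{lem:stable}
For $c\in J$, we have $\Pr[\tr(c)\ne\tr(c+1)]=O(\log^2\tau/\tau)$.
\end{lemma}
\begin{proof}
We bound the probability that the traces first differ in step $k$. Fix the randomness of the earlier steps, and suppose that their outcomes agree. By (F1), both centers then use the same labels in step $k$. For a label $\mu$, let $d(\mu)$ be the distance from $\{c,c+1\}$ to the nearest position carrying it. List the labels with $d(\mu)<3\Delta$ as $\mu_1,\dots,\mu_m$, in nondecreasing order of $d$. There are $m\le12\Delta$ of them.

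Suppose $\lambda_k(c)\ne\lambda_k(c+1)$, and let $\mu_s$ be the $\prec_k$-least label in the union of the two windows. It appears in only one of them, so $r_k=d(\mu_s)$. The union therefore contains all of $\mu_1,\dots,\mu_s$, and $\mu_s$ is the $\prec_k$-least of these. As $r_k$ and $\prec_k$ are independent, the probability that this happens for some $s$ is at most
\[\sum_{s=1}^m\frac1\Delta\cdot\frac4{3s}=O\Big(\frac{\log\tau}\tau\Big).\]
Summing over the $2L$ steps proves the lemma.
\end{proof}

Call a center $c$ \emph{crowded} if $\sS(c)$ contains both $c$ and an element of $(c\dd c+\Delta]$.

\begin{lemma}[Centers are rarely crowded]\label{lem:crowded}
Each $c\in J$ is crowded with probability at most $1/\tau$.
\end{lemma}
\begin{proof}
If $c$ is crowded, then $c$ itself carries a label in every gap step, so no gap step has outcome $\bot$. A position in the window that carries the chosen gap also carries labels in the next step, whose window is larger. So all $L$ checkpoint steps have outcomes $(j,a)$, and all of these satisfy $T[c+j]=a$.

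Now consider a checkpoint step $k$, and fix $r_k$ and the randomness of the earlier steps. This fixes the set $X$ of labels in the window. Every offset $j$ that occurs in $X$ occurs with at least two characters, so at most half of the pairs $(j,a)\in X$ satisfy $T[c+j]=a$. By Lemma~\ref{lem:order}, the outcome is such a pair with probability at most $2/3$. Hence $c$ is crowded with probability at most $(2/3)^L\le1/\tau$.
\end{proof}

\begin{lemma}[Sparsity]\label{lem:sparse}
$\Ex|\sA\cap[i\dd i+\tau)|=O(\log^2\tau)$.
\end{lemma}
\begin{proof}
The conditions involving $\sB$ contribute $O(1)$ elements, by Lemma~\ref{lem:Q}(b). Let $D$ be the number of $c\in J$ with $\tr(c)\ne\tr(c+1)$, and let $Z$ be the number of crowded centers in $J$. Since $\tau<16\Delta$, we can cut $J$ into at most $D+16$ intervals of length at most $\Delta$, each with a constant trace. In such an interval, all centers with $c\in\sS(c)$ except possibly the last are crowded. So at most $D+(D+16)+Z$ centers in $J$ are marked. Lemmas~\ref{lem:stable} and~\ref{lem:crowded} give $\Ex D=O(\log^2\tau)$ and $\Ex Z\le1$.
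\end{proof}

\subsection{Algorithm for Reporting Synchronizing Positions}
The following search splits intervals at their midpoints, as in the quantum algorithms for finding a substring of the form $20^*2$ \cite{AGS19,CKKSW22,ABBLS23}.

\begin{lemma}[Minimizing over successors]\label{lem:next}
Let $Y$ be a subset of an interval $K$, and let $\nxt(p)=\min\{y\in Y:y>p\}$. Suppose that membership in $Y$ can be tested, and values $f(p,y)$ can be computed and compared, in $\tO(1)$ time. Then the minimum of $f(p,\nxt(p))$, over all $p\in K$ for which $\nxt(p)$ exists, can be found in $\tO(\sqrt{|K|})$ quantum time.
\end{lemma}
\begin{proof}
Extend $K$ to the right so that its length is a power of two, and halve it repeatedly to obtain its dyadic subintervals. Each pair $(p,\nxt(p))$ is \emph{split} by one of them, meaning that $p$ is in its left half and $\nxt(p)$ in its right half.

Consider a dyadic interval of length $\ell$. If its right half has no element of $Y$, it splits no pair. Otherwise, let $y$ be the first such element. The split pairs are exactly the pairs $(p,y)$ where $p$ is in the left half and no element of $Y$ in that half exceeds $p$. Three minimum findings, of total cost $\tO(\sqrt\ell)$, give $y$, the last element of $Y$ in the left half (if any), and the least value of $f$ on the split pairs.

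Minimum finding over the $|K|/\ell$ dyadic intervals of length $\ell$ thus takes $\tO(\sqrt{|K|/\ell}\cdot\sqrt\ell)$ time. We do this separately for each of the $O(\log|K|)$ lengths.
\end{proof}

The reporting algorithm begins by computing $\sQ\cap I$ with Lemma~\ref{lem:Q}(b). After that, given the outcomes so far, it can test whether a position of $I$ is a survivor in $\tO(1)$ time, by reading at most $L$ characters.

\begin{lemma}[Finding the least label]\label{lem:least}
Let $c\in J\cup\{\max J+1\}$, and let $W$ be a subinterval of its window in step $k$. Given the earlier outcomes at $c$, the $\prec_k$-least label in $W$ can be found in $\tO(\sqrt\tau)$ quantum time. Hence $\tr(c)$ can be computed in $\tO(\sqrt\tau)$ quantum time.
\end{lemma}
\begin{proof}
Write $W=[w\dd w']$, and apply Lemma~\ref{lem:next} with $K=[w\dd w'+\tau]$. Values of $f$ not specified below are $\bot$.

In a gap step, take $Y=\sS\cap(w\dd w'+\Delta]$. Set $f(p,y)=y-p$ when $p\in\sS\cap W$ and $y-p\le\Delta$.

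In a checkpoint step with $g\ne\bot$, take
\[Y=\{y\in(w\dd w'+\tau-g]:T[y-1]\ne T[y-1+g]\}.\]
If $p\in W$ and $p,p+g\in\sS$, then the offset in the labels of $p$ is $\nxt(p)-1-p$. So for such $p$, let $f(p,y)$ be the lesser of $(y-1-p,T[y-1])$ and $(y-1-p,T[y-1+g])$.

The trace is obtained by performing the $2L$ steps in turn. Every query falls in some $T[p\dd p+\tau)$ with $p\in I$, and hence in $T[i\dd i+3\tau-2]$.
\end{proof}

We would like to find the changes of the trace by binary search. A trace can disappear and later return, so we first record one more bit per step.

\begin{lemma}[Efficient reporting]\label{lem:report}
The marked centers in $J$ can be listed in increasing order, taking $\tO(\sqrt\tau)$ quantum time to produce each next center or to report that none is left.
\end{lemma}
\begin{proof}
Cut $J$ into at most $16$ blocks of length at most $\Delta$, and process them in order. Let $b$ be the first center of the current block. It lies in every window of every center $c$ of the block. Let $\alpha_k(c)$ and $\beta_k(c)$ be the least labels of step $k$ in $[c-r_k\dd b]$ and $(b\dd c+r_k]$, respectively, so that $\lambda_k(c)$ is the lesser of the two. Let $e_k(c)$ be $1$ if $\beta_k(c)\prec_k\alpha_k(c)$, and $0$ otherwise. A \emph{cell} is a maximal set of centers of the block that agree on $(\lambda_k,e_k)$ for all $k$. By Lemma~\ref{lem:least}, these values can be computed for any one center in $\tO(\sqrt\tau)$ time.

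Consider an interval of centers that agree on all outcomes before step $k$. By (F1) they use the same labels in step $k$. As $c$ increases, $[c-r_k\dd b]$ shrinks and $(b\dd c+r_k]$ grows, so $\alpha_k$ is nondecreasing and $\beta_k$ is nonincreasing. Hence $e_k$ changes at most once, and $\lambda_k$ is monotone wherever $e_k$ is constant. Each value of $(\lambda_k,e_k)$ is therefore taken on a subinterval. By induction on $k$, \emph{every cell is an interval}. Also, \emph{an interval with a constant trace meets at most $2L+1$ cells}, because each $e_k$ changes at most once on it.

We scan the cells from left to right. Given the first center $c$ of a cell, we find its last center $c'$ by binary search. We list $\sS(c)\cap[c\dd c']$ by repeatedly finding the first remaining element. We then output $c'$ if $\tr(c')\ne\tr(c'+1)$ and it has not just been listed. These are exactly the marked centers of the cell. The cost is $\tO(\sqrt\tau)$ per cell and per output. The trace is constant on any interval of unmarked centers, so only $O(L)$ cells are scanned before the next output or the end of $J$.
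\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\tau\ge8$. The seed has $O(L\log n)$ bits. Lemmas~\ref{lem:correct} and~\ref{lem:sparse} give correctness and sparsity. To list $\sA\cap[i\dd i+\tau)$, subtract $4\Delta$ from the centers listed by Lemma~\ref{lem:report}, and merge in the $O(1)$ elements that come from $\sB$. The latter can be read off from $\sQ\cap I$.

For $\tau<8$, replace the last condition in \eqref{eq:A} by ``$i\notin\sQ$''. Consistency is clear, and the same three cases give density, the third now being immediate. The other two claims hold because only $O(1)$ positions and characters are involved.
\end{proof}

\section{Longest Common Substring}\label{sec:lcs}

Given $S_1,S_2\in\Sigma^n$, let $T=S_1\$S_2$, where $\$$ is a new character, and let $N=|T|$. A set of positions of $T$ is an \emph{anchor set} if one of the following holds. Either $S_1$ and $S_2$ have no common substring of length $d$, or the set contains $u+h$ and $v+h$ for some $h\in[0\dd d)$ and some occurrences $T[u\dd u+d)=T[v\dd v+d)$ lying in $S_1$ and $S_2$, respectively. Like Jin and Nogler, we use the quantum walk of Akmal and Jin as a black box.

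\begin{theorem}[{\cite[Section 3]{AJ22}}]\label{thm:aj}
Let $C(1),\dots,C(m)$ be a list of positions that form an anchor set, where $C(j)$ can be computed from $j$ in quantum time $t$. Then LCS with threshold $d$ can be decided in $\tO(m^{2/3}(\sqrt d+t))$ quantum time.
\end{theorem}

Our choice of anchors is modeled on that of Charalampopoulos, Kociumaka, Pissis, and Radoszewski \cite{CKPR21}. In \cite{CKPR21,JN23}, periodic substrings are aligned by their Lyndon roots, which calls for a minimal rotation algorithm. We instead apply Theorem~\ref{thm:main} again, at the scale of the period.

\begin{proof}[Proof of Theorem~\ref{thm:lcs}]
If $d<3$, apply Theorem~\ref{thm:aj} to the list of all positions. Otherwise, let $\tau=\lfloor d/3\rfloor$, and define $\sQ$ and $\sB$ for $T$ and $\tau$. For $1\le\pi\le\tau$, let $\sA_\pi$ be the $\pi$-synchronizing set of Theorem~\ref{thm:main}. All these sets read their seeds from one random string, as we need no independence between them. Call $x$ a \emph{start} if $x\in\sQ$ and $x-1\notin\sQ$. For a start $x$, put
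\[R_x=\sA_\pi\cap[x\dd x+2\pi),\qquad\text{where }\pi=\per(T[x\dd x+\tau)).\]

Cut $[1\dd N]$ into $O(n/d)$ blocks of length $\tau$, the last possibly shorter. The \emph{list} of a block $K$ consists of $\sA_\tau\cap K$, then $\sB\cap K$, and then $R_x$ for each of the $O(1)$ starts $x\in K$. Each of these synchronizing-set pieces is covered by $O(1)$ intervals to which Theorem~\ref{thm:main} applies. By that theorem and Lemma~\ref{lem:Q}(b), the list has expected length $O(\log^2d)$, and its first $M$ entries can be computed in $\tO(M\sqrt d)$ time.

Suppose that a common substring $P$ of length $d$ exists. Let $u$ and $v$ be the positions in $T$ of its leftmost occurrences in $S_1$ and $S_2$. We claim that, for some $h\in[0\dd d)$, both $u+h$ and $v+h$ appear in the lists of the $O(1)$ blocks that meet $(u-\tau\dd u+d)$ or $(v-\tau\dd v+d)$. Let $H=[u\dd u+d-\tau]$.
\begin{itemize}
\item If $H\cap\sQ=\emptyset$, density gives $u+h\in\sA_\tau$ for some $h\in[0\dd\tau)$. As $h+2\tau\le d$, consistency gives $v+h\in\sA_\tau$.
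\item If $H$ meets both $\sQ$ and its complement, then $u+h\in\sB$ for some $h\in[0\dd d-\tau)$. This depends only on $P$, so $v+h\in\sB$ too.
\item If $H\subseteq\sQ$, let $x$ be the last start with $x\le u$. By Lemmas~\ref{lem:Q}(a) and~\ref{lem:fw}, the strings $T[x\dd u+d)$, $T[x\dd x+\tau)$, and $P$ have the same least period $\pi\le\tau/3$. In particular, $T[x\dd u+d)$ does not contain $\$$. So $u<x+\pi$, since otherwise $P$ would also occur at $u-\pi$ in the same input string. In the same way, $x'\le v<x'+\pi$ for a start $x'$ with the same period. By Lemma~\ref{lem:fw}, $\per(T[u\dd u+3\pi-2])=\pi>\pi/3$. Density and consistency of $\sA_\pi$ now give $h\in[0\dd\pi)$ with $u+h\in R_x$ and $v+h\in R_{x'}$.
\end{itemize}

This proves the claim. The $O(1)$ blocks in it do not depend on the seed. By Markov's inequality, for a suitable $M=O(\log^2d)$, all their lists have length at most $M$ with probability at least $0.9$. Truncate every list to $M$ entries, padding shorter lists with position $1$, and concatenate the lists. With probability at least $0.9$, the result is an anchor set. It has $m=\tO(n/d)$ entries, each computable in $\tO(\sqrt d)$ time. Theorem~\ref{thm:aj} gives the running time
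\[\tO\big((n/d)^{2/3}\sqrt d\big)=\tO(n^{2/3}/d^{1/6}).\qedhere\]
\end{proof}

\section{Open Problems}\label{sec:open}
\begin{itemize}
\item Is there an equally simple construction with $O(1)$ expected elements per length-$\tau$ interval and the same reporting time?
\item Our sparsity bound holds in expectation over the seed. Is there a seedless rule that selects $\tO(n/\tau)$ positions in every string and allows each to be reported in $\tO(\sqrt\tau)$ quantum time?
\end{itemize}

\end{document}
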